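\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\yr}{y^{\mathrm{r}}}
\newcommand{\Zs}{\mathcal{Z}^{\mathrm{s}}}
\newcommand{\Zo}{\mathcal{Z}^{*}}
\newcommand{\Ws}{\mathbb{W}^{\mathrm{s}}}
\newcommand{\Us}{\mathbb{U}^{\mathrm{s}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

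\title{Data-driven tracking MPC for nonlinear systems:\\
Guaranteed excitation and exact convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study model predictive control (MPC) of unknown nonlinear systems in which a Hankel matrix of the latest input-output measurements serves as a local linear predictor.
The existing stability theorems for this approach assume that the closed-loop data remain persistently exciting, and they only give convergence to a neighborhood of the target.
We remove both restrictions.
The controller solves one convex quadratic program per step and rounds the resulting input to a grid with prescribed parities.
The rounding makes every data window persistently exciting, whatever the optimizer does, and the mesh size follows the optimal tracking cost.
We prove that the closed loop satisfies input and output constraints and converges exponentially, with zero offset, to the optimal reachable equilibrium from a tube of fixed width around the steady-state manifold.
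The setpoint may be unreachable and the plant may be unstable.
Under noise of size $\bar\epsilon$, the asymptotic error is $O(\sqrt{\bar\epsilon})$ in general and $O(\bar\epsilon)$ for reachable setpoints.
No controller can improve either order.
\end{abstract}

\section{Introduction}
By the Fundamental Lemma of Willems et al.~\cite{willems}, the trajectories of a controllable linear system are spanned by the time shifts of a single sufficiently rich one.
This fact underlies direct data-driven model predictive control (MPC)~\cite{deepc,guarantees}, whose closed-loop theory is surveyed in~\cite{overview}.
Berberich, K\"ohler, M\"uller, and Allg\"ower~\cite{part2} carried the approach over to nonlinear systems for which no basis functions are known.
Their controller fills the Hankel matrices with the last $N$ measurements and moves slowly along the steady-state manifold, so that the data always describe the current linearization.

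Their main result~\cite[Theorem~2]{part2} has two limitations, and both are posed as open problems in that paper.
First, uniform persistence of excitation of the \emph{closed-loop} data is a hypothesis, which the controller does nothing to enforce.
Second, stability is only practical.
The error bound contains a residual term $\beta_\theta(\theta)$, where $\theta$ bounds the spread of the data.
The proof uses an offset weight of at most $\theta^4$ and a Lyapunov sublevel set of height $\theta^{2+\eta}$, so that better accuracy requires a slower controller and a thinner region of attraction.
The identification-based variant in~\cite{strelnikova} has the same two limitations.
To the best of our knowledge, these are the strongest results available for this problem.

In this paper, we modify the scheme of~\cite{part2} and prove the following (Theorem~\ref{thm:main}).
\begin{itemize}
\item Closed-loop persistence of excitation holds by construction, with a quantitative bound.
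\item Without noise, the closed loop converges exponentially to the optimal reachable equilibrium itself. One fixed choice of the design parameters thus achieves every accuracy.
\item With noise, the asymptotic error has the best order that any controller can guarantee (see also Proposition~\ref{prop:lower}).
\end{itemize}
We also dispense with the linear independence constraint qualification (LICQ) of~\cite{part2}, with its auxiliary steady-state problem, and with its multi-step implementation.
The result covers output constraints, dynamics that are not control-affine, and linearizations with an eigenvalue at one.
Like~\cite[Theorem~2]{part2}, it is qualitative: certain design parameters have to be sufficiently small.

The main difficulty is that the excitation must vanish, yet stay comparable to the motion of the plant, since otherwise the linearization error dominates the data.
It must also survive the action of a constrained optimizer, which could cancel an additive probing signal.
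We resolve the first issue by scaling the excitation and the regularization with the optimal tracking cost.
We resolve the second by an arithmetic device: the input is rounded such that a normalized Hankel determinant is an odd integer.

Several earlier works maintain excitation in feedback.
The closest is~\cite{rotulo}, where a signal proportional to the state norm preserves the rank of a sliding Hankel matrix for switched linear systems.
Our scaling follows the same idea, but here the state is not measured, the target equilibrium is unknown, and a rank condition is not enough.
Excitation constraints are added to data-driven MPC in~\cite{faro} and to linear adaptive MPC in~\cite{lu}, while~\cite{vanwaarde,wang} design finite identification experiments online.
For nonlinear plants, the adaptive MPC scheme in~\cite{koehler} needs no excitation, but it relies on state measurements and a known linear parametrization.
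The kernel-based scheme in~\cite{liu} uses offline data to stabilize a known equilibrium.
Extremum seeking with decaying dither attains exact exponential convergence for pre-stabilized plants~\cite{yilmaz}.
Finally, two ingredients come from optimization: tying the sampling radius to a stationarity measure~\cite{conn}, and combining a decrease estimate with a gradient bound and a \L{}ojasiewicz-type inequality~\cite{attouch}.

Section~\ref{sec:pe} introduces the rounding rule.
Section~\ref{sec:setup} describes the plant and the assumptions.
Section~\ref{sec:mpc} contains the MPC scheme and the main theorem.
Section~\ref{sec:examples} gives examples, including the lower bounds, and Section~\ref{sec:conclusion} concludes.
The longer proofs are in the appendix.

\subsubsection*{Notation}
The integers in $[a,b]$ form the set $\I_{[a,b]}$.
We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|x\|_P^2=x^\top Px$, and $\one$ for a vector of ones.
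Tuples and windows $x_{[a,b]}=(x_a,\dots,x_b)$ are stacked column vectors, and $\Delta x_k=x_{k+1}-x_k$.
For a finite sequence $x$, the Hankel matrix $H_K(x)$ has all windows of length $K$ as its columns, in their natural order.
For a wide matrix $H$, we let $\sigma_{\min}(H)=\lambda_{\min}(HH^\top)^{1/2}$.
The quantities $\Gamma,\rho,m,p,n,L,N,Q,R,S,\gamma$ introduced below are called \emph{structural}.
The letter $c$ denotes positive constants that depend only on structural quantities and may change from line to line, and $a\lesssim b$ means $a\le cb$.

\section{Persistence of excitation by rounding}\label{sec:pe}
In this section, we show how to make an arbitrary input sequence in $\R^m$ persistently exciting on every window.
Fix integers $n\ge1$ and $L\ge 2n$, and let
\begin{equation}\label{eq:sizes}
\nu\coloneqq L+n+1,\qquad K\coloneqq\nu+n,\qquad M\coloneqq mK,\qquad N\ge M+K.
\end{equation}
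Let $\iota_t\in\R^m$ be the $i$-th unit vector if $t\equiv(i-1)K\pmod M$ for some $i\in\I_{[1,m]}$, and let $\iota_t=0$ otherwise.
This is a periodic version of the impulse input from~\cite{alsalti}.
We use it only to prescribe parities, by defining $\pi_t\in\{0,1\}^m$ through $\pi_0=0$ and $\pi_{t+1}\equiv\pi_t+\iota_t\pmod2$.

\begin{theorem}\label{thm:round}
Suppose that, for each $k\ge0$, the number $a_k$ is an integer power of $3$ and $u_k\in a_k(\pi_k+2\mathbb{Z}^m)$.
For $t\ge N$, let $\mathcal{H}_t\coloneqq H_K(\Delta u_{[t-N,t-2]})$ and $a\coloneqq\min_{k\in\I_{[t-N,t-1]}}a_k$.
Then
\begin{equation}\label{eq:round}
\sigma_{\min}(\mathcal{H}_t)\,\|\mathcal{H}_t\|^{M-1}\ge a^M.
\end{equation}
\end{theorem}
\begin{proof}
For $k\in\I_{[t-N,t-1]}$, the ratio $a_k/a$ is an odd integer.
Hence $u_k/a$ is an integer vector congruent to $\pi_k$ modulo $2$, and $\Delta u_k/a\equiv\iota_k$ for $k\in\I_{[t-N,t-2]}$.
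The matrix $\mathcal{H}_t$ has $M$ rows and $N-K\ge M$ columns.
Let $\mathcal{H}$ consist of the first $M$ columns.

A window $\iota_{[j,j+K-1]}$ has exactly one nonzero entry, because $\I_{[j,j+K-1]}$ contains exactly one multiple $k$ of $K$.
The position of this entry determines $k-j$ and the residue of $k$ modulo $M$, and therefore the residue of $j$ modulo $M$.
Thus any $M$ consecutive windows form a permutation matrix.
It follows that $\det(\mathcal{H}/a)$ is an odd integer, and so
$a^M\le|\det\mathcal{H}|\le\sigma_{\min}(\mathcal{H})\|\mathcal{H}\|^{M-1}$.
Appending columns decreases neither factor.
\end{proof}

Any vector can be moved into $a_k(\pi_k+2\mathbb{Z}^m)$ by changing each entry by at most $a_k$, without looking at past inputs.
The odd base $3$ allows the mesh size to change inside a window without destroying the parities.

Next, we translate input excitation into a trajectory parametrization for the linear system
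\begin{equation}\label{eq:lin}
\zeta_{k+1}=A\zeta_k+Bv_k,\qquad \omega_k=(v_k,\,C\zeta_k+Dv_k)\in\R^{m+p}
\end{equation}
with state dimension $n_x\le n$.
We call $\omega_{[a,b]}$ a \emph{trajectory from $\zeta_a$ to $\zeta_{b+1}$}.

\begin{definition}\label{def:minimal}
System~\eqref{eq:lin} is $\Gamma$-minimal if $A,B,C,D$ have norm at most $\Gamma$, and the $n_x$-th singular values of $[A^{n-1}B\ \cdots\ B]$ and $[C^\top\ \cdots\ (CA^{n-1})^\top]$ are at least $1/\Gamma$.
\end{definition}

For such systems, the following facts are immediate from the definition.
\begin{itemize}
\item[(F1)] For all $\zeta,\zeta'$ and each length in $\I_{[n,N]}$, there is a trajectory $\omega$ from $\zeta$ to $\zeta'$ with $\|\omega\|\lesssim\|\zeta\|+\|\zeta'\|$.
\item[(F2)] Each trajectory $\omega$ from $\zeta$ to $\zeta'$ with length in $\I_{[n,N]}$ satisfies $\|\zeta\|+\|\zeta'\|\lesssim\|\omega\|$.
\end{itemize}

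\begin{lemma}\label{lem:fl}
Let~\eqref{eq:lin} be $\Gamma$-minimal, and let $w'$ be a trajectory of length $N$ whose input $v$ satisfies $\varsigma\coloneqq\sigma_{\min}(H_K(\Delta v))>0$.
Then, for each trajectory $\omega$ of length $\nu$, there is a vector $\alpha$ with
\begin{equation*}
H_\nu(w')\alpha=\omega,\qquad\one^\top\alpha=1,\qquad\|\alpha\|\lesssim1+(\|\omega\|+\|w'\|)/\varsigma.
\end{equation*}
\end{lemma}

Lemma~\ref{lem:fl} combines the affine Fundamental Lemma~\cite[Theorem~1]{part2} with the quantitative versions in~\cite{coulsonq,berberichq}.
For completeness, Appendix~\ref{app:fl} proves it with the Cayley--Hamilton argument of~\cite{berberichq}.

\section{Nonlinear dynamics and steady-states}\label{sec:setup}
We state the control problem in Section~\ref{sub:problem} and the assumptions in Section~\ref{sub:ass}.
Section~\ref{sub:geom} collects their consequences for the steady-state manifold.

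\subsection{Problem setup}\label{sub:problem}
The plant is
\begin{equation}\label{eq:sys}
x_{t+1}=f(x_t,u_t)+\epsilon^{\mathrm{x}}_t,\qquad y_t=h(x_t,u_t),\qquad\tilde y_t=y_t+\epsilon^{\mathrm{y}}_t,
\end{equation}
with $x_t\in\R^{n_x}$, $u_t\in\R^m$, $y_t\in\R^p$, and unknown twice continuously differentiable maps $f,h$.
The disturbance and the noise satisfy $\|\epsilon^{\mathrm{x}}_t\|,\|\epsilon^{\mathrm{y}}_t\|\le\bar\epsilon$.
We write $w_t=(u_t,y_t)$ and $\tilde w_t=(u_t,\tilde y_t)$.
The controller knows $\bar\epsilon\ge0$, a bound $n\ge n_x$, and the past values of $\tilde w$.

We require $w_t\in\mathbb{W}$ for a closed convex polyhedron $\mathbb{W}$.
Steady-states are restricted to a closed convex polyhedron $\Ws$ whose $\rho$-neighborhood lies in $\mathbb{W}$, for some $\rho>0$.
The input constraints of~\cite{part2} correspond to $\mathbb{W}=\mathbb{U}\times\R^p$ and $\Ws=\Us\times\R^p$.
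For $z=(x,u)$, let $g(z)\coloneqq(u,h(z))$.
Given a setpoint $\yr$ and $S\succ0$, the steady-state manifold and the offset cost are
\begin{equation*}
\Zs\coloneqq\{z=(x,u)\mid f(z)=x,\ g(z)\in\Ws\},\qquad\phi(z)\coloneqq\|h(z)-\yr\|_S^2.
\end{equation*}
Let $\phi^*\coloneqq\inf_{\Zs}\phi$.
The goal is to reach the set $\Zo\coloneqq\{z\in\Zs\mid\phi(z)=\phi^*\}$ of optimal reachable equilibria.
We measure the error by
\begin{equation}\label{eq:err}
e_t^2\coloneqq\inf_{z=(x,u)\in\Zo}\Big(\|x_t-x\|^2+\sum_{k=1}^n\|w_{t-k}-g(z)\|^2\Big).
\end{equation}

Let $(A_z,B_z,C_z,D_z)$ be the linearization of $(f,h)$ at $z$.
Its trajectories in the sense of~\eqref{eq:lin} are called \emph{$z$-trajectories}.
For $z\in\Zs$, we define
\begin{equation*}
F_z\coloneqq\begin{bmatrix}A_z-I&B_z\end{bmatrix},\qquad
J_z\coloneqq\begin{bmatrix}0&I\\C_z&D_z\end{bmatrix},\qquad
\calK_z\coloneqq\{\lambda(w-g(z))\mid\lambda\ge0,\ w\in\Ws\}.
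\end{equation*}
The cone of linearized feasible directions and the slope of $\phi$ along $\Zs$ are
\begin{equation*}
\calT_z\coloneqq\{d=(d_x,d_u)\mid F_zd=0,\ J_zd\in\calK_z\},\qquad
\chi(z)\coloneqq\max_{d\in\calT_z,\,\|d\|\le1}-\nabla\phi(z)^\top d.
\end{equation*}
Thus $\chi(z)=0$ exactly at the Karush--Kuhn--Tucker points of $\min_{\Zs}\phi$.

\subsection{Assumptions}\label{sub:ass}
Both assumptions concern the plant near its steady-states.
Neither involves closed-loop signals.

\begin{assumption}[Regularity]\label{ass:reg}
There is $\Gamma\ge1$ such that the following holds for all $z\in\Zs$.
\begin{itemize}
\item[(a)] The first and second derivatives of $f$ and $h$ have norm at most $\Gamma$ on the unit ball around $z$.
\item[(b)] The linearization at $z$ is $\Gamma$-minimal.
\item[(c)] For all $b\in\R^{n_x}$, $b'\in\R^{m+p}$, there is $d$ with $F_zd=b$, $J_zd+b'\in\calK_z$, and $\|d\|\le\Gamma\|(b,b')\|$.
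\end{itemize}
\end{assumption}

Part~(c) is a uniform version of Robinson's constraint qualification.
Where $g(z)$ is interior to $\Ws$, it follows from controllability.
For pure input constraints, it holds if $I-A_z$ has a uniformly bounded inverse.

\begin{assumption}[Gradient dominance]\label{ass:pl}
For all $z\in\Zs$, it holds that $\phi(z)-\phi^*\le\Gamma\chi(z)^2$.
\end{assumption}

This Polyak--\L{}ojasiewicz inequality (see~\cite{karimi}) rules out non-optimal stationary points.
It requires neither convexity nor uniqueness of the minimizer, and a part of the main theorem holds without it.
The next result, proved in Appendix~\ref{app:source}, relates our assumptions to those of~\cite{part2}.

\begin{lemma}\label{lem:source}
Consider the setting of~\cite{part2} under~\cite[Assumptions~1--3]{part2}, with $(A_z,C_z)$ observable for $z\in\Zs$.
Then $\Zs$ is compact, $\Zo$ is a single point, and Assumptions~\ref{ass:reg} and~\ref{ass:pl} hold for some $\Gamma$.
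\end{lemma}

We mention observability separately because~\cite[Assumption~2]{part2} is phrased as final-state observability.
The two notions differ only by unobservable modes with eigenvalue zero, which we do not cover.
At the linearization points of the closed loop, such modes are also excluded by the LICQ in~\cite[Assumption~4]{part2}, since they make the constraints on the initial condition linearly dependent.

\subsection{Geometry of the steady-state manifold}\label{sub:geom}
\begin{lemma}\label{lem:geom}
Let Assumption~\ref{ass:reg} hold and let $z\in\Zs$.
\begin{itemize}
\item[(i)] For each $d'$, there is $d\in\calT_z$ with $\|d-d'\|\lesssim\|F_zd'\|+\dist(J_zd',\calK_z)$.
\item[(ii)] For each $d\in\calT_z$, it holds that $\dist(z+\lambda d,\Zs)=o(\lambda)$ as $\lambda\downarrow0$.
\item[(iii)] If Assumption~\ref{ass:pl} holds, there is $z^*\in\Zo$ with $\|z-z^*\|+\|h(z)-h(z^*)\|\lesssim\sqrt{\phi(z)-\phi^*}$.
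\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose $b'$ with $J_zd'-b'\in\calK_z$ and $\|b'\|=\dist(J_zd',\calK_z)$.
Let $d''$ be the vector that Assumption~\ref{ass:reg}(c) provides for $(-F_zd',b')$.
Since $\calK_z$ is a convex cone, $d=d'+d''$ lies in $\calT_z$.

(ii) We use Robinson's stability theorem~\cite{robinson}, see also~\cite[Section~2.3]{bonnans}.
Let $\mathcal{G}$ be a continuously differentiable map and $\mathcal{C}$ a closed convex set containing $\mathcal{G}(z)$.
The theorem states that, if $\operatorname{im}\mathcal{G}'(z)-\operatorname{cone}(\mathcal{C}-\mathcal{G}(z))$ is the whole space, then $\dist(z',\mathcal{G}^{-1}(\mathcal{C}))=O(\dist(\mathcal{G}(z'),\mathcal{C}))$ as $z'\to z$.
For $\mathcal{G}(z)=(f(z)-x,g(z))$ and $\mathcal{C}=\{0\}\times\Ws$, the hypothesis follows from Assumption~\ref{ass:reg}(c).
Moreover, $d\in\calT_z$ gives $\dist(\mathcal{G}(z+\lambda d),\mathcal{C})=o(\lambda)$.

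(iii) This is the usual Ekeland-type argument.
With $\lambda_0\coloneqq(4\sqrt\Gamma(1+\Gamma))^{-1}$, the coercive function
\begin{equation*}
\Psi(z')\coloneqq\sqrt{\phi(z')-\phi^*}+\lambda_0\big(\|z'-z\|+\|h(z')-h(z)\|\big)
\end{equation*}
has a minimizer $z^*$ on the closed set $\Zs$.
Suppose $\phi(z^*)>\phi^*$, and let $d$ attain $\chi(z^*)$.
In direction $d$, the first term of $\Psi$ decreases at a rate of at least $1/(2\sqrt\Gamma)$, while the second grows at a rate of at most $1/(4\sqrt\Gamma)$.
By~(ii), this contradicts minimality.
Hence $z^*\in\Zo$, and $\Psi(z^*)\le\Psi(z)$ is the claim.
\end{proof}

\section{Data-driven MPC with exact convergence}\label{sec:mpc}
We present the controller in Section~\ref{sub:scheme}.
In Section~\ref{sub:accuracy}, we show that its optimal solution has a small \emph{relative} error compared with a model-based reference.
Section~\ref{sub:main} contains the closed-loop result.

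\subsection{MPC scheme}\label{sub:scheme}
Let $Q,R\succ0$, $W\coloneqq\operatorname{diag}(R,Q)$, and $\gamma\in(0,1)$.
For sequences in $\R^{m+p}$ indexed by $\I_{[-n,L]}$, we define
\begin{equation*}
\langle\omega,\psi\rangle_\gamma\coloneqq\sum_{k=-n}^{L}\gamma^{-2k}\omega_k^\top W\psi_k,\qquad\|\omega\|_\gamma^2\coloneqq\langle\omega,\omega\rangle_\gamma.
\end{equation*}
The controller keeps a scalar $\theta_t>0$, which tracks the current speed of the closed loop.
The number $\varepsilon_t\coloneqq\theta_t^2+\bar\epsilon$ then reflects the combined linearization and measurement error in the data.
Given parameters $s,\delta\in(0,1]$, we solve at time $t\ge N$
\begin{subequations}\label{eq:qp}
\begin{align}
\min_{\alpha,\sigma,\bar w,w^\rms}\quad&\|\bar w-\one\otimes w^\rms\|_\gamma^2+s\|y^\rms-\yr\|_S^2
+\delta\theta_t^2\big(\|\alpha\|^2+\varepsilon_t^{-2}\|\sigma\|^2\big)\label{eq:qp_cost}\\
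\text{s.t.}\quad&\bar w+\sigma=H_\nu(\tilde w_{[t-N,t-1]})\alpha,\qquad\one^\top\alpha=1,\label{eq:qp_hankel}\\
&\bar w_{[-n,-1]}=\tilde w_{[t-n,t-1]},\qquad\bar w_k=w^\rms,\ \ k\in\I_{[L-n,L]},\label{eq:qp_bc}\\
&\bar w_k\in\mathbb{W},\ \ k\in\I_{[0,L]},\qquad w^\rms\in\Ws.\label{eq:qp_con}
\end{align}
\end{subequations}
Here $\bar w_k=(\bar u_k,\bar y_k)$, $k\in\I_{[-n,L]}$, is the prediction and $w^\rms=(u^\rms,y^\rms)$ is an artificial equilibrium in the sense of~\cite{limon}.
The slack $\sigma$ acts only on the outputs, i.e., its input components are fixed to zero.
The pair $(\alpha,\sigma)$ determines the other variables, so~\eqref{eq:qp} is a strictly convex quadratic program.
We mark its solution with a star and write
\begin{equation*}
\omega^*(t)\coloneqq\bar w^*(t)-\one\otimes w^{\rms*}(t),\qquad r_t^*\coloneqq\|\omega^*(t)\|_\gamma.
\end{equation*}

The constraints are those of~\cite{part2}, extended to outputs, and the cost differs in two respects.
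The exponential weights, a classical device~\cite{anderson}, allow for a one-step analysis, and $\gamma$ may be arbitrarily close to one.
The regularization is centered at zero and varies with $\theta_t$.
For $\bar\epsilon=0$, its weights are proportional to $\varepsilon_t$ and $1/\varepsilon_t$, which is the scaling used for a constant noise level in~\cite{bongard}.

For $\kappa\in(0,1]$, let $a_t$ be the integer power of $3$ in $(\kappa\theta_t/3,\kappa\theta_t]$.
We denote by $\operatorname{rd}_t(u)$ a point of $a_t(\pi_t+2\mathbb{Z}^m)$ nearest to $u$, so that
\begin{equation}\label{eq:rd}
\|\operatorname{rd}_t(u)-u\|\le\sqrt m\,\kappa\theta_t.
\end{equation}

\begin{Algorithm}\label{alg}
\normalfont\textbf{Data-driven MPC with rounded inputs}\\
\textbf{Offline:} Choose $n\ge n_x$, $L\ge2n$, $N$ as in~\eqref{eq:sizes}, $Q,R,S\succ0$, $\gamma\in(0,1)$, $s,\kappa,\delta\in(0,1]$, and a floor $\ut\in[0,\delta]$.\\
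\textbf{Start-up:} Set $\theta_0=\dots=\theta_N=\delta$. For $t\in\I_{[0,N-1]}$, apply $u_t=\operatorname{rd}_t(\hat u_t)$ with a nominal input $\hat u_t$, which may be constant.\\
\textbf{Online:} At each time $t\ge N$,
\begin{enumerate}
\item solve~\eqref{eq:qp};
\item apply $u_t=\operatorname{rd}_t(\bar u_0^*(t))$;
\item set $\theta_{t+1}=\max\{\gamma\theta_t,\ r_t^*,\ \ut\}$.
\end{enumerate}
\end{Algorithm}

In the analysis, the parameters satisfy
\begin{equation}\label{eq:par}
0<\kappa\le\bar\kappa,\qquad0<\delta\le\kappa^{2M+3},\qquad0<s\le1,\qquad0\le\ut\le\sqrt s\,\delta
\end{equation}
for a sufficiently small $\bar\kappa\in(0,1)$, and we consider three cases:
\begin{itemize}
\item[(A)] $\bar\epsilon=\ut=0$;
\item[(B)] Assumption~\ref{ass:pl} holds and $\bar\epsilon\le\ut^2$;
\item[(C)] Assumption~\ref{ass:pl} holds, the setpoint is reachable ($\phi^*=0$), and $\bar\epsilon\le\delta\ut$.
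\end{itemize}
Since $\ut\le\min\{\delta,\theta_t\}$, each of them implies
\begin{equation}\label{eq:noise}
\bar\epsilon\le\delta\theta_t\quad\text{for all }t.
\end{equation}

\subsection{Relative accuracy of the optimal solution}\label{sub:accuracy}
We compare~\eqref{eq:qp} with a reference problem that is used only in the analysis.
Its artificial equilibrium ranges over the true manifold $\Zs$, and the plant is linearized at that equilibrium.
Assumption~\ref{ass:reg} is in force throughout.

Let $T\coloneqq L-n\ge n$.
Consider the minimization of $\sum_{k=0}^{T-1}\gamma^{-2k}\|\omega_k\|_W^2$ over all $z$-trajectories $\omega_{[0,T-1]}$ from $\zeta$ to $0$.
The cost is strictly convex in the inputs, and the terminal constraint has full row rank by controllability.
Hence the minimizer is linear in $\zeta$, and the optimal value is a quadratic form $\|\zeta\|_{P_z}^2$.
The matrix $P_z$ depends smoothly on $(A_z,B_z,C_z,D_z)$ on the open set of controllable systems, in which the $\Gamma$-minimal ones form a compact subset.
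Therefore $z\mapsto P_z$ is continuously differentiable near $\Zs$, with derivative bounded by $c$ on $\Zs$.
By (F1) and (F2),
\begin{equation}\label{eq:P}
\|\zeta\|\lesssim\|\zeta\|_{P_z}\lesssim\|\zeta\|\quad\text{for all }z\in\Zs.
\end{equation}
For $t\ge N$ and $z=(x,u)$, we set
\begin{equation}\label{eq:V}
\ell_t(z)\coloneqq\sum_{k=-n}^{-1}\gamma^{-2k}\|\tilde w_{t+k}-g(z)\|_W^2+\|x_t-x\|_{P_z}^2,\qquad
V_t\coloneqq\min_{z\in\Zs}\big(\ell_t(z)+s\phi(z)\big).
\end{equation}
The minimum is attained because~\eqref{eq:P} gives
\begin{equation}\label{eq:coercive}
\|(x_t,u_{t-1})-z\|^2\lesssim\ell_t(z)\quad\text{for all }z\in\Zs.
\end{equation}
We fix a minimizer $z_t=(x_t^\rms,u_t^\rms)$ and let $r_t\coloneqq\sqrt{\ell_t(z_t)}$.
The \emph{reference sequence} $\omega(t)$ is defined as follows: $\omega_k(t)=\tilde w_{t+k}-g(z_t)$ for $k\in\I_{[-n,-1]}$, the part $\omega_{[0,T-1]}(t)$ is the optimal $z_t$-trajectory from $x_t-x_t^\rms$ to $0$, and $\omega_k(t)=0$ for $k\in\I_{[T,L]}$.
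Then $\|\omega(t)\|_\gamma=r_t$.

For $d\in\calT_{z_t}$, we call a sequence $\psi$ a \emph{$d$-variation} if $\psi_k=-J_{z_t}d$ for $k\in\I_{[-n,-1]}$, the part $\psi_{[0,T-1]}$ is a $z_t$-trajectory from $-d_x$ to $0$, and $\psi_k=0$ for $k\in\I_{[T,L]}$.

\begin{lemma}\label{lem:foc}
For each $d\in\calT_{z_t}$ and each $d$-variation $\psi$,
\begin{equation}\label{eq:foc}
2\langle\omega(t),\psi\rangle_\gamma+s\nabla\phi(z_t)^\top d\ge-c\,r_t^2\|d\|.
\end{equation}
Moreover, if $r_t\le1$, then
\begin{equation}\label{eq:slope}
s\chi(z_t)\lesssim r_t.
\end{equation}
\end{lemma}
\begin{proof}
Minimality of $z_t$ and Lemma~\ref{lem:geom}(ii) give $\nabla\ell_t(z_t)^\top d+s\nabla\phi(z_t)^\top d\ge0$.
The optimal trajectory $\omega_{[0,T-1]}(t)$ is orthogonal, in the weighted inner product, to all $z_t$-trajectories from $0$ to $0$.
Hence we may replace $\psi_{[0,T-1]}$ by the optimal trajectory from $-d_x$, and polarization yields
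\begin{equation*}
\sum_{k=0}^{T-1}\gamma^{-2k}\omega_k(t)^\top W\psi_k=-(x_t-x_t^\rms)^\top P_{z_t}d_x.
\end{equation*}
Differentiating $\ell_t$ thus gives
$\nabla\ell_t(z_t)^\top d=2\langle\omega(t),\psi\rangle_\gamma+(x_t-x_t^\rms)^\top P'(x_t-x_t^\rms)$,
where $P'$ is the derivative of $P_z$ at $z_t$ in direction $d$.
The last term is at most $c\,r_t^2\|d\|$, which proves~\eqref{eq:foc}.
By (F1), there is a $d$-variation with $\|\psi\|_\gamma\lesssim\|d\|$, and~\eqref{eq:slope} follows.
\end{proof}

The closed-loop analysis propagates the following bounds, where $G\ge1$ is a constant and $u_{-1}\coloneqq u_0$:
\begin{subequations}\label{eq:inv}
\begin{align}
&r_t\le G\theta_t,\label{eq:inv1}\\
&V_t+\theta_t^2\le G^2\delta^2,\label{eq:inv2}\\
&\theta_{k+1}\le2G\theta_k,\qquad\|x_{k+1}-x_k\|+\|u_k-u_{k-1}\|\le G^2\theta_k,\qquad k\in\I_{[0,t-1]}.\label{eq:inv3}
\end{align}
\end{subequations}
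We write $\lesssim_G$ and $c_G$ if the constant may also depend on $G$.

\begin{proposition}\label{prop:acc}
Let Assumption~\ref{ass:reg} hold.
For each $G\ge1$, there is $\bar\kappa>0$, depending only on $G$ and structural quantities, with the following property.
Suppose that~\eqref{eq:par} and one of (A)--(C) hold, that Algorithm~\ref{alg} has run until time $t\ge N$, and that~\eqref{eq:inv} holds.
Then $\kappa^M\theta_t\lesssim_G\sigma_{\min}(\mathcal{H}_t)$, Problem~\eqref{eq:qp} is feasible, and
\begin{equation}\label{eq:acc}
\|\omega^*(t)-\omega(t)\|_\gamma\le\kappa\theta_t,\qquad
\|\bar w_0^*(t)-g(z_t)-\omega_0(t)\|\lesssim\kappa\theta_t.
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:acc}.
Proposition~\ref{prop:acc} takes the place of the continuity estimate in~\cite[Proposition~1]{part2}.
Its error is a small fraction of the current speed $\theta_t$, even if the offset cost and its gradient stay bounded away from zero.
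This is what permits exact convergence for unreachable setpoints.
The proof compares cost values and does not refer to active sets, so no LICQ is needed.

\subsection{Closed-loop guarantees}\label{sub:main}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:reg} hold.
There exist $\bar\kappa\in(0,1)$ and $\bar c>1$, depending only on structural quantities, with the following property.
Suppose that~\eqref{eq:par} and one of (A)--(C) hold, and that some $z^0=(x^0,u^0)\in\Zs$ satisfies
\begin{equation}\label{eq:init}
\|x_0-x^0\|\le\delta,\qquad\|\hat u_t-u^0\|\le\delta\ \text{ for }t\in\I_{[0,N-1]},\qquad s\phi(z^0)\le\delta^2.
\end{equation}
Then the closed loop under Algorithm~\ref{alg} has the following properties.
\begin{itemize}
\item[(i)] The constraint $w_t\in\mathbb{W}$ holds for all $t\ge0$. For all $t\ge N$, Problem~\eqref{eq:qp} is feasible and $\sigma_{\min}(\mathcal{H}_t)\ge\kappa^M\theta_t/\bar c$.
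\item[(ii)] In case (A), the equilibria $z_t\in\Zs$ satisfy
\begin{equation}\label{eq:sum}
\sum_{t=N}^\infty\Big(\|(x_t,u_t)-z_t\|^2+s^2\chi(z_t)^2+\theta_t^2\Big)\le\bar c\,\delta^2.
\end{equation}
\item[(iii)] In cases (B) and (C), it holds for all $t\ge t_0\ge N$ that
\begin{equation}\label{eq:main}
e_t^2+\theta_t^2\le\frac{\bar c}{s}\Big(1-\frac{s}{\bar c}\Big)^{t-t_0}\big(e_{t_0}^2+\theta_{t_0}^2\big)+\frac{\bar c}{s^2}\,\ut^2.
\end{equation}
If, in addition, $\bar\epsilon=\ut=0$, then $(x_t,u_t)$ converges exponentially to a point of $\Zo$.
\end{itemize}
\end{theorem}

Appendix~\ref{app:main} contains the proof, which is a small-gain argument.
Rounding and data errors disturb the reference controller by $O(\kappa\theta_t)$, while $\theta_t$ is a fading maximum of past values of $r_t^*\approx r_t$.
For small $\kappa$, a weighted sum of $V_t$ and $\theta_t^2$ therefore decreases.
Part~(ii) says that, even without Assumption~\ref{ass:pl}, the excitation dies out and the plant approaches equilibria whose slope tends to zero.

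For a direct comparison with~\cite{part2}, let $\xi_t=(u_{[t-n,t-1]},y_{[t-n,t-1]})$ be the extended state, and let $\xi^{\sr}$ be its value at the optimal reachable equilibrium.

\begin{corollary}\label{cor}
Under the hypotheses of Lemma~\ref{lem:source}, let $\bar\epsilon=\ut=0$.
There are $\kappa,\delta,s,C>0$ and $c_{\mathrm{V}}\in(0,1)$ such that the following holds.
If $x_0$ and the inputs $\hat u_t$ are $\delta$-close to the components of any point of $\Zs$, then Algorithm~\ref{alg} is feasible at all times, $u_t\in\mathbb{U}$, and
\begin{equation}\label{eq:cor}
\|\xi_t-\xi^{\sr}\|^2\le C\,c_{\mathrm{V}}^{\,t-N}\big(\|\xi_N-\xi^{\sr}\|^2+\delta^2\big)\quad\text{for all }t\ge N.
\end{equation}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} in case (B) with $\kappa=\bar\kappa$, $\delta=\bar\kappa^{2M+3}$, and $s=\delta^2/(1+\max_{\Zs}\phi)$.
We have $\|\xi_t-\xi^{\sr}\|\le e_t$.
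By~\cite[Assumption~2]{part2}, $x_N$ is a locally Lipschitz function of $\xi_N$, and $\xi_N$ ranges over a bounded set.
Thus $e_N$ is at most a constant multiple of $\|\xi_N-\xi^{\sr}\|$.
\end{proof}

In~\cite[Theorem~2]{part2}, the spread of the initial data leaves a permanent term in the error bound.
In~\eqref{eq:cor}, its effect decays exponentially.
Moreover, the corollary uses neither the LICQ nor the excitation hypothesis~\cite[Assumptions~4 and~5]{part2}.

\begin{remark}\label{rk:noise}
Fix $\kappa,\delta,s$ as in Theorem~\ref{thm:main} and let Assumption~\ref{ass:pl} hold.
If $\bar\epsilon\le s\delta^2$, the floor $\ut=\sqrt{\bar\epsilon}$ gives $\limsup_{t\to\infty}e_t\le\sqrt{\bar c\,\bar\epsilon}/s$.
If the setpoint is reachable, the floor $\ut=\bar\epsilon/\delta$ gives $\limsup_{t\to\infty}e_t\le\sqrt{\bar c}\,\bar\epsilon/(s\delta)$.
\end{remark}

\begin{remark}\label{rk:limits}
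The conditions~\eqref{eq:par} are sufficient conditions and are not meant as tuning rules.
The exponent $2M+3$ makes the certified tube very thin.
It stems from Theorem~\ref{thm:round}, which has to cover every possible nominal input.
As in~\cite{part2}, the guarantee concerns operation near the steady-state manifold.
The constraint $w^\rms\in\Ws$ may be active, whereas $w_t\in\mathbb{W}$ is ensured through the margin $\rho$.
We make no claim about the unmodified algorithm of~\cite{part2}.
\end{remark}

\section{Analytical examples}\label{sec:examples}

\subsection{An unstable plant with a folded steady-state manifold}
Consider $x_{t+1}=2x_t-x_t^3+u_t$, $y_t=x_t$, with $S=1$, $\Ws=[-6,6]\times\R$, $\mathbb{W}=[-7,7]\times\R$, and any $\yr\in\R$.
Here $\Zs=\{(x,x^3-x)\mid|x|\le2\}$ and $A_z=2-3x^2$.
The equilibria with $|x|<1/\sqrt3$ or $|x|>1$ are unstable.
At the folds $x=\pm1/\sqrt3$, we have $A_z=1$, so the non-singularity assumption of~\cite{part1,part2} fails.

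Parts (a) and (b) of Assumption~\ref{ass:reg} are clear.
Part~(c) holds with $d=(0,b)$ for $|x|<2$, and it holds for $|x|=2$ since $A_z-1=-11$.
At each non-optimal equilibrium, the direction towards $\yr$ is feasible.
Thus $\chi(z)^2=4\phi(z)/(1+(3x^2-1)^2)\ge\phi(z)/31$, which is Assumption~\ref{ass:pl}.
By Theorem~\ref{thm:main}, the controller passes through the folds and the unstable branches and converges to the projection of $\yr$ onto $[-2,2]$.

\subsection{Optimality of the noise bounds}
A two-point indistinguishability argument shows that the orders in Remark~\ref{rk:noise} cannot be improved.
The square root is the one known from finite differences with noisy function values.

\begin{proposition}\label{prop:lower}
There is an absolute constant $\Gamma$ such that, for each $\bar\epsilon\in(0,1]$, there are two plants with the following properties.
Both satisfy Assumptions~\ref{ass:reg} and~\ref{ass:pl} with this $\Gamma$ and start at an equilibrium $z^0$ with $\phi(z^0)\le1$.
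For every deterministic causal controller, one of them, under admissible measurement noise, yields $\limsup_{t\to\infty}e_t\ge\sqrt{\bar\epsilon}/6$.
There is also such a pair with $\phi^*=0$ for which $\limsup_{t\to\infty}e_t\ge\bar\epsilon$.
\end{proposition}
\begin{proof}
Let $x_{t+1}=u_t\in\R$, $x_0=0$, $z^0=0$, $S=I$, $\Us=[-1,1]$, and $\mathbb{U}=[-2,2]$.
For the first claim, take
\begin{equation*}
h_\pm(x)=(x,\pm\varphi(x)),\qquad\varphi(x)=\tfrac{\bar\epsilon}{4}\sin(x/\sqrt{\bar\epsilon}),\qquad\yr=(0,1).
\end{equation*}
Since $|\varphi|,|\varphi'|,|\varphi''|\le1/4$, Assumption~\ref{ass:reg} holds with an absolute constant.
The cost at the equilibrium $(v,v)$ is $\Phi_\pm(v)=v^2+(1\mp\varphi(v))^2$.
It satisfies $1\le\Phi_\pm''\le3$, $\Phi_\pm'(0)=\mp\sqrt{\bar\epsilon}/2$, and $\Phi_-(v)=\Phi_+(-v)$.
Hence the minimizers are $\pm v^*$ with $\sqrt{\bar\epsilon}/6\le v^*\le1/2$.
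Strong convexity gives $\Phi_\pm(v)-\phi^*\le\Phi_\pm'(v)^2/2=\chi(v,v)^2$, which is Assumption~\ref{ass:pl}.

With the noise $\epsilon_t^{\mathrm{y}}=(0,\mp\varphi(x_t))$, both plants return $\tilde y_t=(x_t,0)$.
The controller therefore produces the same sequence $x_t$ for both.
As $\max\{|x_t-v^*|,|x_t+v^*|\}\ge v^*$, one of the plants has $e_t\ge v^*$ infinitely often.

For the second claim, apply the same argument to $h_\pm(x)=x\pm\bar\epsilon$, $\yr=0$, and $\epsilon_t^{\mathrm{y}}=\mp\bar\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We showed that data-driven MPC with a sliding data window can steer an unknown nonlinear system exactly and exponentially to its optimal reachable equilibrium, with no hypothesis on the closed-loop data.
The two ingredients are a parity-based rounding rule and a common scaling of excitation and regularization with the optimal tracking cost.
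The resulting noise bounds are of optimal order.

The constants in our analysis are conservative, and we have not evaluated the scheme numerically.
Excitation rules with a better worst-case bound than~\eqref{eq:round}, unknown noise levels, and online setpoint changes remain to be studied.

\appendices

\section{Proof of Proposition~\ref{prop:acc}}\label{app:acc}
\begin{proof}
We abbreviate $z=z_t$, $\omega=\omega(t)$, $r=r_t$, $\theta=\theta_t$, and $\varepsilon=\varepsilon_t$.
By~\eqref{eq:inv2}, the numbers $r$, $\theta$, and $\sqrt{s\phi(z)}$ are at most $G\delta$.
They can therefore be made as small as needed by reducing $\bar\kappa$.
In particular, we assume $r\le1$.

\textbf{(i) Excitation and error of the data}\\
For $k\in\I_{[t-N,t-1]}$, the update of $\theta$ and~\eqref{eq:inv3} give $(2G)^{-N}\theta\le\theta_k\le\gamma^{-N}\theta$.
Summing the increments in~\eqref{eq:inv3} and using~\eqref{eq:coercive} and~\eqref{eq:inv1}, we find
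\begin{equation}\label{eq:window}
\|(x_k,u_k)-z\|\lesssim_G\theta,\qquad k\in\I_{[t-N,t-1]}.
\end{equation}
Hence $\|\mathcal{H}_t\|\lesssim_G\theta$, while $a_k\ge(2G)^{-N}\kappa\theta/3$ on the window.
Theorem~\ref{thm:round} now yields
\begin{equation}\label{eq:pe}
\kappa^M\theta\lesssim_G\sigma_{\min}(\mathcal{H}_t).
\end{equation}

Let $w'=w'_{[t-N,t-1]}$ be the $z$-trajectory with inputs $u_k-u_t^\rms$ and states $x'_k$, where $x'_{t-N}=x_{t-N}-x_t^\rms$.
By~\eqref{eq:window} and Taylor's theorem, the deviations of the plant from $z$ satisfy the linearized equations up to residuals of size $c_G\theta^2+\bar\epsilon$.
Propagating these residuals over at most $N$ steps gives
\begin{equation}\label{eq:dataerr}
\|x_t-x_t^\rms-x_t'\|\lesssim_G\varepsilon,\qquad\|\tilde w_k-g(z)-w'_k\|\lesssim_G\varepsilon,\qquad k\in\I_{[t-N,t-1]}.
\end{equation}
Consequently, there is a matrix $\mathcal{E}$ with zero input rows such that
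\begin{equation}\label{eq:split}
H_\nu(\tilde w_{[t-N,t-1]})=(\one\otimes g(z))\one^\top+H_\nu(w')+\mathcal{E},\qquad\|\mathcal{E}\|\lesssim_G\varepsilon.
\end{equation}

\textbf{(ii) Candidate solution}\\
Set $w^{\rms,\rmc}=g(z)$ and $\bar w^\rmc=\one\otimes g(z)+\omega$.
Then~\eqref{eq:qp_bc} holds by the definition of $\omega$.
Since $g(z)\in\Ws$ and $\|\omega\|\lesssim G\delta$, the constraints~\eqref{eq:qp_con} hold for small $\bar\kappa$.

Let $\omega'_{[-n,L]}$ be the $z$-trajectory with initial state $x'_{t-n}$ and the same inputs as $\omega$.
Then $\omega'_k=w'_{t+k}$ for $k<0$, and the state of $\omega'$ at index $0$ is $x'_t$.
Since $\omega_{[0,L]}$ is a $z$-trajectory starting at $x_t-x_t^\rms$, the bounds~\eqref{eq:dataerr} imply $\|\omega'-\omega\|\lesssim_G\varepsilon$.
Further, $\|w'\|+\|\omega'\|\lesssim_G\theta$ by~\eqref{eq:inv1} and~\eqref{eq:window}.
Lemma~\ref{lem:fl} and~\eqref{eq:pe} thus provide $\alpha^\rmc$ with
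\begin{equation*}
H_\nu(w')\alpha^\rmc=\omega',\qquad\one^\top\alpha^\rmc=1,\qquad\|\alpha^\rmc\|\lesssim_G\kappa^{-M}.
\end{equation*}
The slack $\sigma^\rmc=\omega'-\omega+\mathcal{E}\alpha^\rmc$ has zero input components, and~\eqref{eq:qp_hankel} holds by~\eqref{eq:split}.
Hence Problem~\eqref{eq:qp} is feasible.
Let $q^\rmc$ and $q^*$ be the values of $(\|\alpha\|^2+\varepsilon^{-2}\|\sigma\|^2)^{1/2}$ at the candidate and at the optimum.
We have shown that
\begin{equation}\label{eq:qc}
q^\rmc\lesssim_G\kappa^{-M}.
\end{equation}

\textbf{(iii) The optimum differs from the candidate by almost a $d$-variation}\\
We introduce the differences
\begin{equation*}
w^\rmd=(u^\rmd,y^\rmd)\coloneqq w^{\rms*}(t)-g(z),\qquad
\omega^\rmd\coloneqq\omega^*(t)-\omega,\qquad
\bar w^\rmd\coloneqq\bar w^*(t)-\bar w^\rmc=\omega^\rmd+\one\otimes w^\rmd,
\end{equation*}
and we let $X\coloneqq\|\omega^\rmd\|_\gamma$.
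By~\eqref{eq:qp_bc} and~\eqref{eq:qp_con},
\begin{equation}\label{eq:diffbc}
\bar w^\rmd_k=0\ \text{ for }k<0,\qquad\bar w^\rmd_k=w^\rmd\ \text{ for }k\in\I_{[T,L]},\qquad w^\rmd\in\calK_z.
\end{equation}
In particular, $w^\rmd=-\omega^\rmd_{-1}$, so that
\begin{equation}\label{eq:wd}
\|w^\rmd\|+\|\bar w^\rmd\|\lesssim X.
\end{equation}
The sequence $\omega^\circ\coloneqq H_\nu(w')(\alpha^*-\alpha^\rmc)$ is an exact $z$-trajectory, whose states and inputs we denote by $\zeta_k$ and $v_k$.
Since $\one^\top(\alpha^*-\alpha^\rmc)=0$, Equations~\eqref{eq:qp_hankel} and~\eqref{eq:split} give
\begin{equation}\label{eq:eta}
\eta\coloneqq\|\bar w^\rmd-\omega^\circ\|=\|\mathcal{E}(\alpha^*-\alpha^\rmc)-(\sigma^*-\sigma^\rmc)\|\lesssim_G\varepsilon(q^*+q^\rmc).
\end{equation}

By~\eqref{eq:diffbc}, we have $\|\omega^\circ_{[-n,-1]}\|\le\eta$, and (F2) yields $\|\zeta_0\|\lesssim\eta$.
Likewise, $\Delta\omega^\circ_{[T,L-1]}$ is a $z$-trajectory of length $n$ and norm at most $2\eta$, so its initial state satisfies $\|\zeta_{T+1}-\zeta_T\|\lesssim\eta$.
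For $d'\coloneqq(\zeta_T,v_T)$, we have $F_zd'=\zeta_{T+1}-\zeta_T$ and $\|J_zd'-w^\rmd\|=\|\omega_T^\circ-\bar w_T^\rmd\|\le\eta$.
Lemma~\ref{lem:geom}(i) thus provides $d\in\calT_z$ with
\begin{equation}\label{eq:d}
\|d-d'\|\lesssim\eta,\qquad\|J_zd-w^\rmd\|\lesssim\eta.
\end{equation}
The constant sequence $J_zd$ is a $z$-trajectory with constant state $d_x$.
Therefore (F2),~\eqref{eq:wd}, and~\eqref{eq:d} give
\begin{equation}\label{eq:dnorm}
\|d\|\lesssim\|J_zd\|\lesssim X+\eta.
\end{equation}
By (F1), there is a $z$-trajectory $\omega''_{[0,T-1]}$ from $\zeta_0$ to $\zeta_T-d_x$ with $\|\omega''\|\lesssim\eta$.
We define
\begin{equation*}
\psi_k\coloneqq\begin{cases}-J_zd,&k\in\I_{[-n,-1]},\\
\omega_k^\circ-J_zd-\omega''_k,&k\in\I_{[0,T-1]},\\
0,&k\in\I_{[T,L]}.\end{cases}
\end{equation*}
The middle part is a $z$-trajectory from $-d_x$ to $0$, so $\psi$ is a $d$-variation.
Comparing it with $\omega^\rmd_k=\bar w_k^\rmd-w^\rmd$ on each of the three ranges, we obtain from~\eqref{eq:diffbc},~\eqref{eq:eta}, and~\eqref{eq:d} that
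\begin{equation}\label{eq:psi}
\|\omega^\rmd-\psi\|_\gamma\lesssim\eta.
\end{equation}

\textbf{(iv) Comparison of the costs}\\
The optimal cost does not exceed that of the candidate.
Expanding the squares in~\eqref{eq:qp_cost} and dropping the term $s\|y^\rmd\|_S^2\ge0$, we get
\begin{equation*}
X^2+\delta\theta^2(q^*)^2\le\delta\theta^2(q^\rmc)^2-2\langle\omega,\omega^\rmd\rangle_\gamma-2s(h(z)-\yr)^\top Sy^\rmd.
\end{equation*}
Let $\mu\coloneqq r+s\sqrt{\phi(z)}$.
By~\eqref{eq:d} and~\eqref{eq:psi}, replacing $\omega^\rmd$ by $\psi$ and $y^\rmd$ by $[C_z\ D_z]d$ changes the right-hand side by at most $c\mu\eta$.
Since $\nabla\phi(z)^\top d=2(h(z)-\yr)^\top S[C_z\ D_z]d$, we can then apply~\eqref{eq:foc}.
Together with~\eqref{eq:dnorm} and $r^2\le\mu$, this leads to
\begin{equation}\label{eq:compare}
X^2+\delta\theta^2(q^*)^2\le\delta\theta^2(q^\rmc)^2+c\,r^2X+c\,\mu\eta.
\end{equation}

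We claim that $\mu\varepsilon\lesssim_G\delta\theta^2$.
In cases (A) and (B), this follows from $\varepsilon\le2\theta^2$ and $\mu\le2G\delta$.
In case (C), Assumption~\ref{ass:pl} and~\eqref{eq:slope} give $s\sqrt{\phi(z)}\le\sqrt\Gamma s\chi(z)\lesssim r$.
Thus $\mu\lesssim G\theta$, while $\varepsilon\le(G+1)\delta\theta$ by~\eqref{eq:noise} and~\eqref{eq:inv2}.
This proves the claim.

By~\eqref{eq:eta}, the claim, and Young's inequality,
\begin{equation*}
c\,\mu\eta\le c_G\,\delta\theta^2(q^*+q^\rmc)\le\delta\theta^2(q^*)^2+c_G\,\delta\theta^2(1+q^\rmc).
\end{equation*}
Further, $c\,r^2X\le X^2/2+c\,r^4$, and $r^4\le G^4\delta^2\theta^2$ by~\eqref{eq:inv1} and~\eqref{eq:inv2}.
Inserting these bounds into~\eqref{eq:compare} and using~\eqref{eq:qc} and~\eqref{eq:par}, we arrive at
\begin{equation*}
X^2\le c_G\,\delta\kappa^{-2M}\theta^2\le c_G\,\kappa^3\theta^2.
\end{equation*}
For $\bar\kappa\le1/c_G$, this is the first inequality in~\eqref{eq:acc}.
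The second follows from~\eqref{eq:wd}, with a constant that does not depend on $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
We prove~\eqref{eq:inv} for all $t\ge N$ by induction in Parts (i)--(iv), and we derive the assertions in Part~(v).
The constants are chosen in the following order.
All constants denoted by $c$ or hidden in $\lesssim$ are independent of $G$.
We first fix $G$ larger than finitely many of them, at the places marked ``for large $G$''.
We then choose $\bar\kappa$ small depending on $G$, so that Proposition~\ref{prop:acc} applies and finitely many further smallness conditions hold.
These include $(G^3+1)\delta\le\kappa$ and $G\delta\le1$.

\textbf{(i) Start-up}\\
By~\eqref{eq:rd} and~\eqref{eq:init}, we have $\|u_k-u^0\|\lesssim\delta$ for $k<N$.
Since $\bar\epsilon\le\delta$ and $f,h$ are $\Gamma$-Lipschitz on the unit ball around $z^0$, it follows for small $\bar\kappa$ that
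\begin{equation*}
\|x_k-x^0\|\lesssim\delta\ \text{ for }k\le N,\qquad\|w_k-g(z^0)\|\lesssim\delta\ \text{ for }k<N.
\end{equation*}
Hence $w_k\in\mathbb{W}$ for $k<N$, and
\begin{equation}\label{eq:VN}
r_N^2\le V_N\le\ell_N(z^0)+s\phi(z^0)\lesssim\delta^2.
\end{equation}
As $\theta_0=\dots=\theta_N=\delta$, the bounds~\eqref{eq:inv} hold at $t=N$ for large $G$.

\textbf{(ii) One closed-loop step}\\
Suppose that~\eqref{eq:inv} holds at the times $N,\dots,t$.
By Proposition~\ref{prop:acc}, Problem~\eqref{eq:qp} is feasible and
\begin{equation}\label{eq:rr}
|r_t^*-r_t|\le\kappa\theta_t.
\end{equation}
Let $v_0$ be the input component of $\omega_0(t)$, and let $\zeta_1=A_{z_t}(x_t-x_t^\rms)+B_{z_t}v_0$.
From~\eqref{eq:rd} and~\eqref{eq:acc}, we get $\|u_t-u_t^\rms-v_0\|\lesssim\kappa\theta_t$, and thus
\begin{equation}\label{eq:close}
\|(x_t,u_t)-z_t\|\lesssim r_t+\kappa\theta_t.
\end{equation}
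The right-hand side is at most $2G\delta$, so $w_t\in\mathbb{W}$ for small $\bar\kappa$.
It is also at most $2G\theta_t$.
The Taylor remainders and the noise at time $t$ are therefore bounded by $c(G^2\theta_t^2+\bar\epsilon)\le c(G^3+1)\delta\theta_t\le c\kappa\theta_t$.
We conclude that
\begin{equation}\label{eq:step}
\|x_{t+1}-x_t^\rms-\zeta_1\|+\|\tilde w_t-g(z_t)-\omega_0(t)\|\lesssim\kappa\theta_t.
\end{equation}

Let $r_t^+\coloneqq\sqrt{\ell_{t+1}(z_t)}$.
This is a weighted norm of the vector $(\tilde w_{[t-n+1,t]}-\one\otimes g(z_t),\,x_{t+1}-x_t^\rms)$.
By~\eqref{eq:step}, this vector lies within $c\kappa\theta_t$ of $(\omega_{[-n+1,0]}(t),\zeta_1)$.
Since $\omega_{[1,T]}(t)$ is a $z_t$-trajectory from $\zeta_1$ to $0$, the squared weighted norm of the latter vector is at most
$\sum_{k=-n}^{T-1}\gamma^{-2k}\|\omega_{k+1}(t)\|_W^2\le\gamma^2r_t^2$.
With~\eqref{eq:P}, this shows
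\begin{equation}\label{eq:rplus}
r_t^+\le\gamma r_t+c\kappa\theta_t.
\end{equation}
By~\eqref{eq:coercive} at the times $t$ and $t+1$, we have $\|x_{t+1}-x_t\|+\|u_t-u_{t-1}\|\lesssim r_t+r_t^+\lesssim G\theta_t$.
Moreover, $\ut\le\theta_t$ and~\eqref{eq:rr} give $\theta_{t+1}\le(G+\kappa)\theta_t\le2G\theta_t$.
Thus, for large $G$, the bounds~\eqref{eq:inv3} hold at time $t+1$.

\textbf{(iii) Lyapunov function decay}\\
By~\eqref{eq:rplus} and convexity of the square, $(r_t^+)^2\le\gamma r_t^2+c\kappa^2\theta_t^2$.
Using $z_t$ as a candidate in~\eqref{eq:V}, and using~\eqref{eq:rr} in the update of $\theta$, we find
\begin{equation*}
V_{t+1}\le V_t-(1-\gamma)r_t^2+c\kappa^2\theta_t^2,\qquad
\theta_{t+1}^2\le(\gamma^2+2\kappa^2)\theta_t^2+2r_t^2+\ut^2.
\end{equation*}
We define
\begin{equation*}
E_t\coloneqq V_t-s\phi^*+\tfrac{1-\gamma}{4}\theta_t^2=r_t^2+s(\phi(z_t)-\phi^*)+\tfrac{1-\gamma}{4}\theta_t^2\ge0.
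\end{equation*}
Since $1-\gamma^2>1-\gamma$, the two inequalities imply, for small $\bar\kappa$,
\begin{equation}\label{eq:decay}
E_{t+1}\le E_t-\tfrac{(1-\gamma)^2}{4}(r_t^2+\theta_t^2)+\ut^2.
\end{equation}
In cases (B) and (C), Assumption~\ref{ass:pl} and~\eqref{eq:slope} give $sE_t\le r_t^2+\Gamma s^2\chi(z_t)^2+\theta_t^2\lesssim r_t^2+\theta_t^2$.
Hence there is $c_1\in(0,1)$, depending only on structural quantities, such that
\begin{equation}\label{eq:contract}
E_{t+1}\le(1-c_1s)E_t+\ut^2.
\end{equation}
These inequalities also hold at the earlier times $N,\dots,t-1$.
Therefore $E_{t+1}\le E_N$ in case (A), and $E_{t+1}\le E_N+\ut^2/(c_1s)\le E_N+\delta^2/c_1$ in cases (B) and (C).
With~\eqref{eq:VN} and $s\phi^*\le\delta^2$, we obtain $V_{t+1}+\theta_{t+1}^2\lesssim\delta^2$.
For large $G$, this is~\eqref{eq:inv2} at time $t+1$.

\textbf{(iv) Bound on $r_{t+1}$}\\
Let $d'\coloneqq z_{t+1}-z_t$.
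Applying~\eqref{eq:coercive} at time $t+1$ to both equilibria gives
\begin{equation}\label{eq:jump}
\|d'\|\lesssim r_{t+1}+r_t^+\lesssim G\delta,
\end{equation}
so $\|d'\|\le1$ for small $\bar\kappa$.
Since both points lie in $\Zs$, Taylor's theorem yields $\|F_{z_t}d'\|+\dist(J_{z_t}d',\calK_{z_t})\lesssim\|d'\|^2$.
By Lemma~\ref{lem:geom}(i), there is $d\in\calT_{z_t}$ with $\|d-d'\|\lesssim\|d'\|^2$.
Using convexity of $\|\cdot\|_S^2$, then Taylor's theorem, and finally~\eqref{eq:slope} and $s\sqrt{\phi(z_t)}\le G\delta$, we infer
\begin{align*}
s\big(\phi(z_t)-\phi(z_{t+1})\big)
&\le-2s(h(z_t)-\yr)^\top S\big(h(z_{t+1})-h(z_t)\big)\\
&\le-s\nabla\phi(z_t)^\top d+cs\sqrt{\phi(z_t)}\,\|d'\|^2\\
&\le c\,r_t\|d'\|+c\,G\delta\|d'\|^2.
\end{align*}
Minimality of $z_{t+1}$ gives $r_{t+1}^2\le(r_t^+)^2+s(\phi(z_t)-\phi(z_{t+1}))$.
With~\eqref{eq:jump}, it follows that
\begin{equation*}
r_{t+1}^2\le(r_t^+)^2+c\,r_t(r_{t+1}+r_t^+)+c\,G\delta\big(r_{t+1}^2+(r_t^+)^2\big).
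\end{equation*}
For small $\bar\kappa$, the last coefficient is at most $1/4$, and Young's inequality gives $r_{t+1}\lesssim r_t+r_t^+\lesssim r_t+\theta_t$.
By~\eqref{eq:rr} and the update of $\theta$,
\begin{equation*}
r_t+\theta_t\le r_t^*+2\theta_t\le(1+2/\gamma)\theta_{t+1}.
\end{equation*}
Hence $r_{t+1}\lesssim\theta_{t+1}$, which is~\eqref{eq:inv1} at time $t+1$ for large $G$.
This completes the induction.

\textbf{(v) Proof of the assertions}\\
The constant $G$ is now fixed in terms of structural quantities.
Assertion~(i) follows from Parts (i) and (ii) and Proposition~\ref{prop:acc}.
In case (A), summing~\eqref{eq:decay} gives $\sum_{t\ge N}(r_t^2+\theta_t^2)\lesssim E_N\lesssim\delta^2$.
Together with~\eqref{eq:slope} and~\eqref{eq:close}, this proves~\eqref{eq:sum}.

In cases (B) and (C), we use in~\eqref{eq:err} the point $z^*\in\Zo$ that Lemma~\ref{lem:geom}(iii) associates with $z_t$.
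With~\eqref{eq:P} and $\bar\epsilon\le\theta_t$, we get
\begin{equation*}
e_t^2+\theta_t^2\lesssim r_t^2+\theta_t^2+\phi(z_t)-\phi^*\lesssim E_t/s.
\end{equation*}
Conversely, $V_t-s\phi^*\le\ell_t(z)$ for each $z\in\Zo$, and so $E_t\lesssim e_t^2+\theta_t^2$.
Iterating~\eqref{eq:contract} gives $E_t\le(1-c_1s)^{t-t_0}E_{t_0}+\ut^2/(c_1s)$.
These three bounds prove~\eqref{eq:main} for a sufficiently large $\bar c$.

If $\bar\epsilon=\ut=0$, then $\theta_t$ decays exponentially.
By~\eqref{eq:inv3}, so do the increments of $(x_t,u_t)$, and this sequence converges exponentially.
Its limit lies in the closed set $\Zo$ because $e_t\to0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:fl}}\label{app:fl}
\begin{proof}
We index $w'$ from $0$ and denote its states by $\zeta_k$.
A trajectory of length $\nu$ is a linear function of its \emph{generator}, by which we mean the vector formed by its initial state and its inputs.
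Column $j+1$ minus column $j$ of $H_\nu(w')$ has the generator $\mathbf{c}_j\coloneqq(\Delta\zeta_j,\Delta v_{[j,j+\nu-1]})$, where $j\in\I_{[0,N-1-\nu]}$.

Write $\lambda^{n-n_x}\det(\lambda I-A)=\sum_{i=0}^n\beta_i\lambda^i$.
Then $\beta_n=1$, $|\beta_i|\lesssim1$, and $\sum_i\beta_iA^i=0$.
We insert $\Delta\zeta_{j+i}=A^i\Delta\zeta_j+\sum_{l=0}^{i-1}A^{i-1-l}B\Delta v_{j+l}$ and obtain, for $j\in\I_{[0,N-1-K]}$,
\begin{equation}\label{eq:ch}
\sum_{i=0}^n\beta_i\mathbf{c}_{j+i}=\Lambda\,\Delta v_{[j,j+K-1]},\qquad
\Lambda=\begin{bmatrix}\Lambda_1&0\\\Lambda_2&\Lambda_3\end{bmatrix}.
\end{equation}
For $l\in\I_{[0,n-1]}$, the $l$-th block of $\Lambda_1$ is $\sum_{i=l+1}^n\beta_iA^{i-1-l}B$.
Thus $\Lambda_1$ is the product of $[A^{n-1}B\ \cdots\ B]$ and a triangular matrix with unit diagonal.
The block rows of $[\Lambda_2\ \Lambda_3]$ are shifts of $[\beta_0I\ \cdots\ \beta_nI]$, so $\Lambda_3\in\R^{m\nu\times m\nu}$ is also triangular with unit diagonal.
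All entries are bounded by $c$.
Hence $\Lambda$ has a right inverse of norm at most $c$, and $\Lambda H_K(\Delta v)$ has a right inverse of norm at most $c/\varsigma$.

By (F2), the generator of $\omega-w'_{[0,\nu-1]}$ has norm at most $c(\|\omega\|+\|w'\|)$.
By~\eqref{eq:ch}, it is a linear combination of the vectors $\mathbf{c}_j$ with a coefficient vector of norm at most $c(\|\omega\|+\|w'\|)/\varsigma$.
Therefore $\omega$ equals the first column of $H_\nu(w')$ plus the same combination of differences of adjacent columns.
The resulting vector $\alpha$ sums to one and satisfies the stated bound.
\end{proof}

\section{Proof of Lemma~\ref{lem:source}}\label{app:source}
\begin{proof}
In~\cite{part2}, we have $f=f_0(x)+Bu$ and $h=h_0(x)+Du$, and $\Us$ is a compact polytope in the interior of $\mathbb{U}$.
We use the following parts of~\cite[Assumptions~1--3]{part2}, the first of which refers to~\cite[Assumptions~1--5]{part1}.
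\begin{itemize}
\item[(S1)] The maps $f_0,h_0$ are twice continuously differentiable. Uniformly over all linearization points, $(A_z,B)$ is controllable, $I-A_z$ has a bounded inverse, and $\left[\begin{smallmatrix}A_z-I&B\\C_z&D\end{smallmatrix}\right]$ has a bounded left inverse.
\item[(S2)] Along all trajectories, $x_t=T_{\mathrm{L}}(\xi_t)$ for a locally Lipschitz map $T_{\mathrm{L}}$.
\item[(S3)] On compact sets, $\|\xi-\xi^{\sr}\|$ is at most a constant multiple of $\|\xi-\xi^{\sr}_{\mathrm{Lin}}(T_{\mathrm{L}}(\xi))\|$. Here $\xi^{\sr}_{\mathrm{Lin}}(x)$ is the extended state of the optimal reachable equilibrium of the dynamics linearized at $x$.
\end{itemize}
In this proof only, constants may depend on the plant in any way.

By (S1) and Hadamard's global inverse function theorem, $x\mapsto x-f_0(x)$ is a $C^2$ diffeomorphism.
Hence the equilibria are $z(v)=(x(v),v)$ for a $C^2$ map $x(\cdot)$, and $\Zs=z(\Us)$ is compact.
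Parts (a) and (b) of Assumption~\ref{ass:reg} follow by continuity.
For part (c), let $d_u$ be the negative of the input component of $b'$, and let $d_x=(A_z-I)^{-1}(b-Bd_u)$.

It remains to verify Assumption~\ref{ass:pl}.
Let $\Phi(v)\coloneqq\phi(z(v))$, and let $Y_v$ be the Jacobian of $v\mapsto h(z(v))$.
By (S1), $\|v'\|\lesssim\|Y_vv'\|\lesssim\|v'\|$ for all $v\in\Us$ and $v'\in\R^m$.
For $v,v'\in\Us$, the derivative of $z(\cdot)$ at $v$ in direction $v'-v$ lies in $\calT_{z(v)}$, and so
\begin{equation}\label{eq:dir}
-\nabla\Phi(v)^\top(v'-v)\le c\,\chi(z(v))\|v'-v\|.
\end{equation}
The optimal steady-state input $v^+$ of the dynamics linearized at $x(v)$ minimizes $\|h(z(v))+Y_v(v'-v)-\yr\|_S^2$ over $v'\in\Us$.
Comparison with $v'=v$ gives $\|Y_v(v^+-v)\|_S^2\le-\nabla\Phi(v)^\top(v^+-v)$.
By~\eqref{eq:dir}, this implies $\|v^+-v\|\lesssim\chi(z(v))$.

Let $\xi$ be the extended state of the equilibrium $z(v)$.
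Then $T_{\mathrm{L}}(\xi)=x(v)$ by (S2), and $\xi^{\sr}_{\mathrm{Lin}}(x(v))-\xi$ consists of copies of $v^+-v$ and $Y_v(v^+-v)$.
Thus (S3) yields $\|v-u^{\sr}\|\lesssim\chi(z(v))$, where $u^{\sr}$ is the input of the optimal reachable equilibrium.
Since $\chi$ vanishes on $\Zo$ by Lemma~\ref{lem:geom}(ii), the set $\Zo$ is a single point.
Finally, Taylor's theorem and~\eqref{eq:dir} give
\begin{equation*}
\Phi(v)-\Phi(u^{\sr})\le-\nabla\Phi(v)^\top(u^{\sr}-v)+c\|v-u^{\sr}\|^2\lesssim\chi(z(v))^2.\qedhere
\end{equation*}
\end{proof}

\end{document}
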